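\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{\bf A critical exponent for finite time extinction in a subcritical singular diffusion equation with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extinction rate of solutions to
$$
\partial_t u-\mathrm{div}(|\nabla u|^{p-2}\nabla u)+|\nabla u|^q=0 \qquad\text{in } (0,\infty)\times\real^N
$$
is determined for $2N/(N+2)<p<2N/(N+1)$, all $q>p-1$, and all non-negative, compactly supported Lipschitz initial data, with no symmetry assumption. In this range diffusion and absorption compete for extinction. The outcome is decided by a \emph{new critical exponent} $q_c$, which dimensional analysis does not reveal. The rate is set by the scaling of the equation for $q<q_c$, is anomalous for $q>q_c$, and carries a \emph{logarithmic correction with a universal constant} for $q=q_c$. For $q\ge q_c$, uniform convergence to a self-similar profile of the second kind is also proved.
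\end{abstract}

\section{Introduction}

This paper describes how non-negative solutions to
\begin{equation}\label{eq1}
\cP[u]:=\partial_tu-\Delta_pu+|\nabla u|^q=0,\qquad (t,x)\in(0,\infty)\times\real^N,
\end{equation}
vanish, when $N\ge2$ and
\begin{equation}\label{range}
p_s:=\frac{2N}{N+2}<p<p_c:=\frac{2N}{N+1},\qquad q>p-1 .
\end{equation}
The initial condition is assumed throughout to satisfy
\begin{equation}\label{data}
u_0\in W^{1,\infty}(\real^N),\qquad u_0\ge0,\qquad u_0\not\equiv0,\qquad \mathrm{supp}\,u_0\subset B_{d/2}
\end{equation}
for some $d>0$, where $B_r$ is the ball of radius $r$ centered at the origin. By \cite[Theorem~1.1]{IL12}, the solution has a finite extinction time $T:=\sup\{t:u(t)\not\equiv0\}$.

Previous work on the behavior of solutions to \eqref{eq1} as $t\to T$ concerns $p>p_c$. There the diffusion conserves mass, and extinction, which requires $q<p/2$ \cite{IL12}, is due to the absorption alone. Three cases have been studied.

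$\bullet$ For $q<p-1$, supports shrink instantaneously and suitable radial solutions vanish at a single point \cite{ILS17}.

$\bullet$ For $q=p-1$, rapidly decaying radially non-increasing solutions approach a solution in separate variables \cite{IL17}.

$\bullet$ For $p-1<q<p/2$, the scaling of \eqref{eq1} provides the exponents
\begin{equation}\label{exp}
\alpha:=\frac{p-q}{p-2q},\qquad \beta:=\frac{q-p+1}{p-2q},\qquad \mu:=\frac{p-q}{q-p+1}.
\end{equation}
Iagar and Lauren\c{c}ot proved in \cite{IL18} that $\|u(t)\|_\infty$ is comparable to $(T-t)^\alpha$. In \cite{IL24} they constructed self-similar solutions with these exponents and with tail $|x|^{-\mu}$, and proved uniqueness when $N=1$.

For $p<p_c$ the diffusion causes extinction by itself. The resulting competition between two extinction mechanisms is pointed out in \cite{ILS17} and is left aside in all the works above. The equation $\partial_tu=\Delta_pu$ has in this range a self-similar solution \emph{of the second kind}, whose exponents solve a nonlinear eigenvalue problem \cite{BV06,ISV08}. For the fast diffusion equation $\partial_tu=\Delta u^n$, such solutions go back to King \cite{K93} and Peletier and Zhang \cite{PZ95}, and Galaktionov and Peletier \cite{GP97} proved that they attract radial solutions. We are not aware of any result on the extinction rate or profile for \eqref{eq1} in the range \eqref{range}.

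\medskip

\noindent\textbf{Main results.} Set
$$
m:=\frac{p}{2-p},\qquad \gamma:=\frac{N-p}{p-1},\qquad q_N:=\frac{N(p-1)}{N-1},
$$
so that $N/2<m<N<\gamma$ and $q_N<p/2$ by \eqref{range}. Proposition~\ref{prop.f} below provides exponents $\alpha_0,\beta_0>0$ with
$$
(2-p)\alpha_0-p\beta_0=1,\qquad \alpha_0>\gamma\beta_0,
$$
and a positive decreasing function $f$, decaying like $r^{-\gamma}$, such that
\begin{equation}\label{ODE}
\Delta_pf+\alpha_0f+\beta_0rf'=0,\qquad f(0)=1,\quad f'(0)=0 .
\end{equation}
This is the profile of the second kind just mentioned. We define
\begin{equation}\label{qc}
q_c:=\frac{\alpha_0-1}{\alpha_0+\beta_0}.
\end{equation}
Equivalently, $\mu=\alpha_0/\beta_0$ at $q=q_c$. Since $\mu$ decreases with $q$ and equals $\gamma$ at $q=q_N$, we have $p-1<q_c<q_N$.

\begin{theorem}[Extinction rates]\label{th.rate}
Assume \eqref{range} and \eqref{data}, and let $u$ be the corresponding solution to \eqref{eq1}.

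(a) If $q<q_c$, there are $0<c\le C$ such that, for $t<T$ close to $T$,
$$
c(T-t)^\alpha\le\|u(t)\|_\infty\le C(T-t)^\alpha .
$$

(b) If $q=q_c$, then
$$
\lim_{t\to T}\frac{\|u(t)\|_\infty}{(T-t)^{\alpha_0}|\log(T-t)|^{p/(p-2q_c)}}=\left(\frac{(p-2q_c)c_*}{2-p}\right)^{p/(p-2q_c)},
$$
where $c_*>0$ is given by \eqref{cstar} and depends only on $N$ and $p$.

(c) If $q>q_c$, then $(T-t)^{-\alpha_0}\|u(t)\|_\infty$ has a positive and finite limit as $t\to T$.
\end{theorem}

\begin{theorem}[Extinction profile]\label{th.prof}
Assume in addition that $q\ge q_c$. With $M(t):=\|u(t)\|_\infty$ and $L(t):=\big((T-t)M(t)^{p-2}\big)^{1/p}$,
$$
\lim_{t\to T}\ \sup_{y\in\real^N}\left|\frac{u(t,L(t)y)}{M(t)}-f(|y|)\right|=0 .
$$
\end{theorem}

Thus the law $(T-t)^\alpha$ of \cite{IL18,IL24} survives below $p_c$ exactly when $q<q_c$. In particular, it fails on the whole interval $q_c\le q<p/2$, where the exponents \eqref{exp} are still positive. The limit in (c) depends on $u_0$, and takes every positive value because of the scaling invariance of \eqref{eq1}. At $q=q_c$ the absorption is too weak to change the profile but strong enough to erase this dependence. Statement (c) also shows that the pair $(\alpha_0,\beta_0)$ is unique. We do not identify the profile when $q<q_c$.

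The difficulty is that the size of $u$ near $T$ corresponds to the \emph{second} eigenvalue of the linearized problem, the first one being produced by a shift of $T$. It is therefore out of reach of the comparison principle. For radial solutions one would count intersections \cite{GP97,G04}, but here $u$ is not radial and $f$ does not solve the equation with absorption. We replace the intersection number by an inequality between the values of $u$ at \emph{two points}. It expresses that $u$ crosses a modulated copy of $f$ only once, up to a small error. A concave coupling between the two points, in the spirit of Ishii and Lions \cite{IsL90}, absorbs the lack of symmetry. That a critical absorption makes a free parameter drift logarithmically is known in large time asymptotics since the work of Galaktionov and V\'azquez \cite{GV91}.

\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec.pre} contains basic estimates and the two-point principle, and Section~\ref{sec.f} the study of $f$. In Section~\ref{sec.cross} we show that a single crossing persists while the absorption is weak. Section~\ref{sec.start} shows that every solution reaches this regime. The theorems are proved in Section~\ref{sec.proof}.

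\section{Basic estimates and a two-point principle}\label{sec.pre}

We write $\tau:=T-t$ and $s:=-\log\tau$. The letters $c$, $C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$. The number
$$
\nu:=1-(q-p+1)(\gamma+1)
$$
has the sign of $q_N-q$.

According to \cite{IL12}, $u$ is both a viscosity and a weak solution, and $\|\nabla u(t)\|_\infty\le\|\nabla u_0\|_\infty$. The comparison principle and the stability under locally uniform limits are those of \cite[Theorems~3.9 and~6.1]{OS97}. Since the absorption term is bounded, $\nabla u$ is locally H\"older continuous for $t>0$ \cite[Chapter~IX]{DiB}. By Schauder theory, $u$ is smooth near every point where $\nabla u\ne0$.

\begin{lemma}\label{lem.basic}
(i) If $|y|\ge|x|+d$, then $u(t,y)\le u(t,x)$. In particular, $u(t)$ attains its maximum in $\overline{B_d}$.

(ii) We have $u\le C(1+|x|)^{-\gamma}$. If $q\le q_N$, then $u\le C|x|^{-\mu}$. If $q=q_N$, then $|x|^\gamma u\to0$ as $|x|\to\infty$, uniformly in time.

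(iii) If $u(t)\ge z>0$ in $B_r$ and $z^{q-p+1}r^{p-q}\le Z$, then $\tau\ge c\,z^{2-p}r^p$, with $c=c(N,p,q,Z)$.

(iv) For $|x|\ge2d$, $u^{q-p+1}|x|^{p-q}\le C$ and $u^{2-p}|x|^p\le C\tau$.
\end{lemma}

\begin{proof}
(i) This is Aleksandrov's reflection argument. The hyperplane bisecting $[x,y]$ does not meet $B_{d/2}$, and $u_0=0$ on the side containing $y$. Compare $u$ with its reflection there.

(ii) The function $C|x|^{-\gamma}$ is $p$-harmonic, hence a supersolution. For $q\le q_N$ and $C$ large, $C|x|^{-\mu}$ is a supersolution as well. For $q=q_N$, compare with the stationary solution
$$
\int_{|x|}^\infty\left(\frac{N-1}{r\log(2r/d)}\right)^{\gamma+1}dr ,
$$
which is infinite on $\partial B_{d/2}$.

(iii) The function $(t',x)\mapsto z^{-1}u(t+z^{2-p}r^pt',rx)$ is a supersolution to $\partial_{t'}w=\Delta_pw-Z|\nabla w|^q$. Compare it with the solution issued from $(1-|x|)_+$.

(iv) The first bound follows from (ii). The second follows from (i) and (iii) with $z=u(t,x)$ and $r=|x|/2$.
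\end{proof}

Let $D$ be an open ball or annulus centered at the origin. We consider radial $C^1$ functions $\varphi$ on $[t_0-h,t_0]\times\overline D$ which are $C^2$ in $x$ where $\nabla\varphi\ne0$, satisfy $\nabla\varphi\ne0$ on $\partial D$, and whose flux $|\nabla\varphi|^{p-2}\nabla\varphi$ is Lipschitz in $x$. Such a function is an \emph{upper barrier} if $\cP[\varphi]\ge c>0$ a.e., and a \emph{lower barrier} if $\cP[\varphi]\le-c<0$ a.e.

\begin{lemma}\label{lem.touch}
If $\varphi$ is a lower barrier and $u\ge\varphi$ in $[t_0-h,t_0]\times\overline D$, then $u(t_0)>\varphi(t_0)$ in $D$. The symmetric statement holds for upper barriers.
\end{lemma}

\begin{proof}
Suppose that $u=\varphi$ at $(t_0,x_0)$ with $x_0\in D$. Subtract from $\varphi$ a small multiple of $t_0-t+\zeta(|x|)$, where $\zeta\ge0$ is smooth, positive on $\partial D$ and supported near $\partial D$. We may thus assume that contact occurs only in $\{t_0\}\times D$, and then $\nabla u=\nabla\varphi$ at the contact points. For small $\eta>0$, the function $w=(\varphi+\eta-u)_+$ vanishes on the parabolic boundary, and $\big||\nabla u|^q-|\nabla\varphi|^q\big|\le c/2$ on its support. Testing the difference of the equations with $w$ gives $w\equiv0$, a contradiction.
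\end{proof}

We say that a quintuple $(t,r_+,z_+,r_-,z_-)$ is \emph{attained} if there are points $x_\pm$ such that
$$
|x_\pm|=r_\pm,\qquad u(t,x_+)\ge z_+,\qquad u(t,x_-)\le z_- .
$$

\begin{lemma}[Two-point principle]\label{lem.two}
Let $\Sigma$ be a set of quintuples and $t_0>0$. Assume that, for every attained $(t_0,r_+,z_+,r_-,z_-)\in\Sigma$, there are an upper barrier $\varphi_+$ and a lower barrier $\varphi_-$, on sets $D_\pm\supset\{|x|=r_\pm\}$, with the following properties. First, $\varphi_\pm(t_0,r_\pm)=z_\pm$, and one of the slopes $\partial_r\varphi_\pm(t_0,r_\pm)$ is not zero. Second, the quintuples
\begin{equation}\label{slide}
\big(t,r,\varphi_+(t,r),r_-,\varphi_-(t,r_-)\big),\qquad \big(t,r_+,\varphi_+(t,r_+),r,\varphi_-(t,r)\big)
\end{equation}
belong to $\Sigma$ for $t\le t_0$ close to $t_0$ and all radii $r$ of $D_+$ and $D_-$ respectively.

If an element of $\Sigma$ is attained at time $t_0$, then elements of $\Sigma$ are attained at times $t<t_0$ arbitrarily close to $t_0$.
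\end{lemma}

\begin{proof}
Take an attained element, with points $x_\pm$. By symmetry we may assume $\partial_r\varphi_+(t_0,r_+)\ne0$. We claim that the element can be chosen so that
\begin{equation}\label{before}
u(t,x_+)>\varphi_+(t,r_+)\qquad\text{for } t<t_0 \text{ close to } t_0 .
\end{equation}
If $u(t_0)\le\varphi_+(t_0)$ in $D_+$, then the two functions touch at $x_+$. So $u$ is smooth near $(t_0,x_+)$ and $\partial_tu<\partial_t\varphi_+$ at this point, which gives \eqref{before}. Otherwise $u(t_0,x)>\varphi_+(t_0,|x|)$ for some $x\in D_+$. We then pass to the first quintuple in \eqref{slide}, with $t=t_0$ and $r=|x|$, and to its own barriers. For it, \eqref{before} holds by continuity.

If nothing is attained shortly before $t_0$, then \eqref{before} and \eqref{slide} give $u>\varphi_-$ in $D_-$ at those times. Since $u(t_0,x_-)\le z_-$, this contradicts Lemma~\ref{lem.touch}.
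\end{proof}

\section{The profile of the second kind}\label{sec.f}

The existence of $f$ is known \cite{BV06,ISV08}. We give a short proof, as we need several monotonicity properties. A dot stands for $r\,d/dr$, and
$$
a:=-f',\qquad H:=\alpha_0f+\beta_0rf',\qquad \xi:=\frac{ra}{f},\qquad Q:=\frac{rH}{a^{p-1}} .
$$

\begin{proposition}\label{prop.f}
There is $\kappa_0\in(0,1/\gamma)$ such that, for $\alpha_0=1/(2-p-p\kappa_0)$ and $\beta_0=\kappa_0\alpha_0$, the solution to \eqref{ODE} is positive and decreasing. Moreover, $\xi$ increases from $0$ to $\gamma$, $Q$ decreases from $N$ to $0$, and
\begin{gather}
\frac{\dot a}{a}=\frac{Q}{p-1}-\gamma-1,\qquad 0<\dot\xi\le\frac{\xi Q}{p-1},\qquad |\dot Q|\le C\xi Q,\label{f1}\\
f\asymp H\asymp(1+r)^{-\gamma},\qquad \xi\asymp\min\{1,r^{p/(p-1)}\},\qquad Q\asymp(1+r)^{N-\gamma}.\label{f2}
\end{gather}
\end{proposition}

\begin{proof}
A dilation of $r$ reduces the equation to $\Delta_pf+f+\kappa rf'=0$, which we consider for $\kappa\in[0,1/\gamma]$. With $X=rf/a^{p-1}$ and $Q=X(1-\kappa\xi)$, it gives the first identity in \eqref{f1} and
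$$
\dot\xi=\xi P,\qquad \dot X=XS,\qquad P:=\xi-\gamma+\frac{Q}{p-1},\qquad S:=N-\xi-Q .
$$
The orbit leaves $(\xi,X)=(0,N)$ with $\xi\asymp r^{p/(p-1)}$ and depends continuously on $\kappa$. We follow it as long as $P>0$ and $\xi<\gamma$. Since
$$
\dot S=-QS-(1-\kappa X)\dot\xi,\qquad S(0)=0,\qquad \kappa N<1,
$$
we have $-\xi\le S<0$. So $X$ and $Q$ decrease. Exactly one of the following occurs.

(A) $\xi$ reaches $\gamma$ at a finite $r$. This happens transversally, and it cannot happen for $\kappa=1/\gamma$, when the line $\xi=\gamma$ is invariant.

(B) $P$ vanishes at a finite $r$ with $\xi<\gamma$. There $\dot P=QS/(p-1)<0$.

(C) The orbit converges monotonically to the equilibrium with $\xi=m$ and $Q=N-m$. The Jacobian determinant there is $mQ(2-p)/(p-1)>0$. As the orbit does not rotate, this equilibrium is a sink.

(D) The orbit converges monotonically to $(\gamma,0)$.

Condition (A) is open in $\kappa$, and a value of type (B) or (C) has a neighborhood containing no value of type (A).

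For $\kappa=0$, the function $\Pi=X/N+\xi/\gamma-1$ satisfies
$$
\dot\Pi=(\xi-X)\Pi+\left(\frac{p}{N-p}-\frac2N\right)X\xi ,
$$
and the constant in the last term is positive because $p>p_s$. Hence $\Pi>0$, which gives $P\ge c(\gamma-\xi)$ and excludes (B) and (C). Also $\Pi$ increases near $(\gamma,0)$, which excludes (D). So $\kappa=0$ is of type (A).

Let $\kappa_0>0$ be the right endpoint of the interval of values of type (A) containing $0$. It is of type (D). For $\kappa=1/\gamma$ we have $P=(\gamma-\xi)(X/(N-p)-1)$, which rules out (D), so $\kappa_0<1/\gamma$. Finally $\dot X/X\to N-\gamma<0$, so $Q$ decays like a power and $r^{\gamma+1}a$ has a positive limit. The remaining estimates follow.
\end{proof}

Since $Q$ decreases and $G:=a^q/H=ra^{q-p+1}/Q$, we infer from \eqref{f1} that
\begin{equation}\label{G}
\nu\le\dot G/G\le C .
\end{equation}

For radial functions, $\Delta_pw=(p-1)|w'|^{p-2}\Lambda w$, where $\Lambda w:=w''+(\gamma+1)w'/r$. The linearization of \eqref{ODE} is therefore
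\begin{equation}\label{L}
\begin{split}
\cL\psi&:=(p-1)a^{p-2}\Lambda\psi+(2-p)H\frac{\psi'}{f'}+\alpha_0\psi+\beta_0r\psi'\\
&\;=\frac{p-1}{\varrho}\big(\varrho a^{p-2}\psi'\big)'+\alpha_0\psi ,
\end{split}
\end{equation}
where
$$
\varrho(r):=r^{N-1}\exp\left(\frac{\beta_0}{p-1}\int_0^rz\,a(z)^{2-p}\,dz\right)\asymp r^{N-1}.
$$
By homogeneity, $\cL f=(2-p)H$ and $\cL(rf')=-pH$. Setting $J:=mf+rf'$, we obtain
$$
\cL H=H,\qquad \cL J=0 .
$$
The ratio $j:=J/H=(m-\xi)/(\alpha_0-\beta_0\xi)$ is bounded, with $j'<0$ on $(0,\infty)$ and $|j'|\le Ca/f$. Define the operator $\cA$ by $\cL(H\theta)=H(\cA\theta+\theta)$. For smooth $F$,
\begin{equation}\label{chain}
\cA[F(j)]=-jF'(j)+\Gamma F''(j),\qquad \Gamma:=(p-1)a^{p-2}(j')^2 .
\end{equation}
By \eqref{f1}, $0<\Gamma\le C\xi Q\le C$ on $(0,\infty)$.

\begin{lemma}\label{lem.corr}
Let $q=q_c$. Then
\begin{equation}\label{cstar}
c_*:=-\int_0^\infty a^qJ\varrho\,dr\Big/\int_0^\infty J^2\varrho\,dr>0 .
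\end{equation}
Let $\chi:[0,\infty)\to[0,1]$ be smooth with compact support, and define $c_\chi$ by \eqref{cstar} with $\chi a^q$ in place of $a^q$. There is a function $\phi_\chi$ such that
$$
\cL\phi_\chi=\chi a^q+c_\chi J,\qquad |\phi_\chi|\le Cf,\qquad |\phi_\chi'|\le Ca .
$$
\end{lemma}

\begin{proof}
The integrals converge since $\gamma>N$. Green's identity for $H$ and $J$ gives $\int jH^2\varrho\,dr=0$, the boundary term at infinity being $O(r^{N-2\gamma})$. Now $j$ decreases, and $G$ increases by \eqref{G}. Hence $\int a^qJ\varrho\,dr=\int GjH^2\varrho\,dr<0$.

Let $\phi_\chi$ solve the linear Volterra equation
$$
(p-1)\varrho a^{p-2}\phi_\chi'=\int_0^r(\chi a^q+c_\chi J-\alpha_0\phi_\chi)\varrho\,dz,\qquad \phi_\chi(0)=0 .
$$
Then $\phi_\chi'=O(a)$ near $0$. For large $r$, Green's identity and the choice of $c_\chi$ give
$$
(p-1)\varrho a^{p-2}J^2(\phi_\chi/J)'=-c_\chi\int_r^\infty J^2\varrho\,dz .
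$$
Thus $(\phi_\chi/J)'=O(r^{N-\gamma-1})$, and the bounds follow.
\end{proof}

For $\chi\equiv0$ and any $q$, we set $c_\chi=0$ and $\phi_\chi=0$.

\section{Persistence of a single crossing}\label{sec.cross}

\subsection{Rescaling and barriers}

A \emph{scale} is a positive $C^1$ function $L$ of $s$. We attach to it
\begin{equation}\label{scale}
M:=(\tau L^{-p})^{1/(2-p)},\quad g:=M^{q-p+1}L^{p-q},\quad b:=\frac{L'}{L},\quad v(s,y):=\frac{u(t,Ly)}{M}.
\end{equation}
In these variables \eqref{eq1} reads
$$
\cQ[v]:=\partial_sv-\Delta_pv-\alpha_0v-\beta_0y\cdot\nabla v-(b-\beta_0)(mv+y\cdot\nabla v)+g|\nabla v|^q=0 .
$$
The strength $g$ of the absorption satisfies
\begin{gather}
g=\tau^{(q-p+1)/(2-p)}L^{(p-2q)/(2-p)},\qquad M=\tau^\alpha g^{-p/(p-2q)}\quad\text{if } q<p/2,\label{g1}\\
\frac{g'}{g}=-(q-q_c)(\alpha_0+\beta_0)+\frac{p-2q}{2-p}(b-\beta_0).\label{g2}
\end{gather}

We now fix some objects which depend only on $N$ and $p$. Let $\pi_\pm$ be positive functions, smooth on $(0,\infty)$, with
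$$
\pi_+=r^{-N},\qquad \pi_-=r^{1-\gamma}\qquad\text{for } r\ge1 ,
$$
and equal to $1-Cr^{p/(p-1)}$ near $0$, where $C$ is so large that $(\cL\pi_\pm+2\pi_\pm)(0)<0$. Put $\omega_\pm:=(1+r)^{\gamma-N}\pi_\pm$. Since $\Lambda r^{-k}=-k(\gamma-k)r^{-k-2}$ and $a^{p-2}r^{-2}\asymp r^{\gamma-N}$ at infinity, $\cL\pi_\pm\le-c\,\omega_\pm$ for large $r$. So, for a small $\eta_0>0$, the bounded continuous function
$$
E:=\max\left\{-1,\ \max_\pm\frac{\cL\pi_\pm+\pi_\pm+\eta_0\omega_\pm}{H}\right\}
$$
is negative near $0$ and equal to $-1$ near infinity. Choose $K,c_0>0$ such that
\begin{equation}\label{K}
E-2K\Gamma\le-2c_0\quad\text{on }[0,\infty),
\end{equation}
and set
$$
\Omega:=2K\,\mathrm{osc}\,j,\qquad C_1:=\Omega\|j\|_\infty+\|E\|_\infty,\qquad K_0:=2(C_1+c_0+1).
$$

Next, let $\eta>0$ and a cut-off $\chi$ be such that
\begin{equation}\label{eta}
2(1-\chi)a^q\le\eta\eta_0\omega_-,\qquad \chi\equiv0\ \text{ unless } q=q_c .
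\end{equation}
Since $q>p-1$, we have $a^q=o(\omega_-)$ at infinity. Thus \eqref{eta} holds for $\chi\equiv0$ and $\eta$ large. When $q=q_c$, it also holds for any $\eta$, provided that $\chi=1$ on a long enough interval $[0,R]$.

Let $\iota=\pm1$. A scale $L$ and a positive $C^1$ function $\e$ form an \emph{admissible pair} on an interval if
\begin{equation}\label{adm}
b=\beta_0-c_\chi g+\iota\Omega\e,\qquad \e\le\e_0,\qquad |\e'|\le\frac\e2,\qquad g\le\frac\e\eta,\qquad \frac dL\le\e^2 .
\end{equation}
The pair is called \emph{outer} if $\iota=1$ and \emph{inner} if $\iota=-1$. The number $\e_0>0$ is small, depending on $N,p,q,\eta,\chi$, and is reduced whenever needed. For $\theta=\theta(s,r)$, define
$$
W^\pm[\theta]:=f+g\phi_\chi+\e(H\theta\pm\pi_\pm).
$$

\begin{lemma}\label{lem.W}
Let $(L,\e)$ be admissible and let $\theta=F(s,j(r))$, where $F$ ranges in a fixed bounded subset of $C^2$. Put $\lambda:=\partial_rW^\pm[\theta]/f'$ and $n:=1-\e'/\e\in[1/2,3/2]$. At every point where $W^\pm[\theta]\ge0$, we have $\lambda\ge c$ and
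\begin{equation}\label{W}
\pm\frac{\lambda^{2-p}}{\e H}\,\cQ\big[W^\pm[\theta]\big]\ge\pm\big(\partial_s\theta-\cA\theta-n\theta-\iota\Omega j\big)-E .
\end{equation}
\end{lemma}

\begin{proof}
Write $W^\pm=f+\psi$ and $e:=\e\pi_\pm/f\ge c\e$. Then
$$
|\psi|+|\partial_s\psi|\le Cef,\qquad |\partial_r\psi|\le Cea .
$$
For $W^+$ we have $\lambda\ge1-C\e$. For $W^-$ we have $\lambda\le1+C\e$, and $W^-\ge0$ forces $e\le1+C\e$. For $r\ge1$, $\lambda=1+O(\e)-(\gamma-1)e/\xi$. This is bounded below where $\xi\ge\gamma-1/2$, and in the remaining bounded region $\lambda=1+O(\e)$. Hence $\lambda\ge c$ in both cases.

From $\Delta_pW^\pm=\lambda^{p-2}\big(-H+(p-1)a^{p-2}\Lambda\psi\big)$ and \eqref{L},
$$
\lambda^{2-p}\cQ[W^\pm]=\partial_s\psi-\cL\psi-(b-\beta_0)J+g\lambda^{q+2-p}a^q+\mathcal R,
$$
where
\begin{align*}
\mathcal R={}&-H\big(\lambda^{2-p}-1-(2-p)(\lambda-1)\big)-\lambda^{2-p}(b-\beta_0)(m\psi+r\partial_r\psi)\\
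&+(\lambda^{2-p}-1)\big(\partial_s\psi-\alpha_0\psi-\beta_0r\partial_r\psi-(b-\beta_0)J\big).
\end{align*}
Since $b-\beta_0=O(\e)$, we get $|\mathcal R|\le Cfe^{3-p}=C\e\pi_\pm e^{2-p}$. For $W^+$, $e\le C\e(1+r)^{\gamma-N}$. For $W^-$, $e\le C\min\{1,\e(1+r)\}$. In both cases $|\mathcal R|\le C\e^{1+k}\omega_\pm$, with $k=\min\{2-p,\gamma-N\}$.

By Lemma~\ref{lem.corr} and \eqref{adm}, the other terms add up to
$$
\e H\big(\partial_s\theta-\cA\theta-n\theta-\iota\Omega j\big)\mp(\e\cL\pi_\pm-\e'\pi_\pm)+g(\lambda^{q+2-p}-\chi)a^q+g'\phi_\chi .
$$
If $\chi\not\equiv0$, then $q=q_c$ and $g'=O(\e^2)$ by \eqref{g2}. So the last term is $O(\e^2\omega_\pm)$. The third term is at least $-C\e^2\omega_+$ for $W^+$. By \eqref{eta}, it is at most $(\eta_0/2+C\e)\e\omega_-$ for $W^-$. The definition of $E$ now gives \eqref{W}.
\end{proof}

The next lemma is where the value of $T$ enters.

\begin{lemma}\label{lem.T}
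(i) If $(L,\e)$ is admissible on $[s,\infty)$, there is $y$ with $v(s,y)\ge W^+[-K_0](s,|y|)$.

(ii) If $(L,\e)$ is admissible on $[s,s+\log(C/\e(s))]$, for a suitable fixed $C$, there is $y$ with $v(s,y)\le W^-[K_0](s,|y|)$.
\end{lemma}

\begin{proof}
For $\theta=\mp K_0$, the right-hand side of \eqref{W} is at least $1$. Let $\mathcal W^\pm$ denote the two functions in the original variables.

(i) Otherwise $u(t)<\mathcal W^+(t)$. Since $u\le C|x|^{-\gamma}=o(\pi_+)$, also $u(t-h)<\mathcal W^+(t)$ for a small $h>0$. By Lemma~\ref{lem.touch}, applied at a first contact point, $u(t'-h)<\mathcal W^+(t')$ for all $t'\in[t,T)$. Letting $t'\to T$ gives $u(T-h)\equiv0$, which is false.

(ii) Otherwise $u(t)>\mathcal W^-(t)$. On the compact set where $W^-\ge0$, we have $\cQ[W^-]\le-c\e H$ and $\tau|\partial_t\mathcal W^-|/M\le CH$. So $\mathcal W^-$ remains a lower barrier there if its time variable is run at the speed $1-c'\e$, with $c'$ small. By Lemma~\ref{lem.touch}, the slowed function stays below $u$. At time $T$ its own time variable is at most $T-c\e(s)\tau$, so it is still positive at the origin. This contradicts $u(T)\equiv0$.
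\end{proof}

\subsection{The two-point inequality}

Put $\Phi(r_+,r_-):=-K(j(r_+)-j(r_-))^2$. Let $A_+$ be a smooth, convex, non-decreasing function such that
$$
A_+(z)=z\ \text{ for } z\ge-K_0,\qquad A_+\text{ is constant for } z\le-K_1,\qquad \Omega^2\|\Gamma\|_\infty A_+''\le\frac{c_0}{2},
$$
for some large $K_1$. Let $A_-(z):=-A_+(-z)$. By convexity,
\begin{equation}\label{A}
A_-(z)\le z\le A_+(z),\qquad \pm\big(zA_\pm'(z)-A_\pm(z)\big)\ge K_0\big(1-A_\pm'(z)\big).
\end{equation}

Given an admissible pair, let $\Sigma$ be the set of quintuples $(s,r_+,z_+,r_-,z_-)$, written in the variables \eqref{scale}, such that
$$
\iota\Big(r_+-r_--\frac dL\Big)\ge0,\qquad z_\pm=W^\pm[A_\pm(c_\pm)](s,r_\pm),
$$
for some numbers $c_\pm$ with $|c_-|<K_1+1$ and $c_+=c_-+\Phi(r_+,r_-)$. We call the pair \emph{good} at time $s$ if no element of $\Sigma$ is attained at that time. Roughly speaking, for a good outer pair $v-f$ cannot pass from negative to positive values as $|y|$ increases. For a good inner pair it cannot pass from positive to negative values.

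\begin{proposition}\label{prop.good}
A pair which is admissible on $[s_0,s_1)$ and good at time $s_0$ is good on $[s_0,s_1)$.
\end{proposition}

\begin{proof}
By \eqref{A}, $A_+(c_+)-A_-(c_-)\ge\Phi(r_+,r_-)$. As $\pi_\pm\ge cf$, it follows that
\begin{equation}\label{diag}
z_+>z_-\qquad\text{whenever } |r_+-r_-|\le\e^2 .
\end{equation}
In view of Lemma~\ref{lem.basic}~(i), an attained element has $r_+\ne r_-+d/L$. Also $(r_+,r_-)\ne(0,0)$.

For attained elements, the radii are bounded on compact time intervals. Indeed, $z_-\ge0$ forces $r_-\le C/\e$, while $z_+\ge\e\pi_+(r_+)$ and $u\le C|x|^{-\gamma}$. Moreover, if an element is attained, so is the one obtained by projecting $c_-$ onto $[-K_1,K_1]$. So the set of times at which the pair is not good is closed, and it suffices to check the hypothesis of Lemma~\ref{lem.two}.

Consider an element attained at time $s_*$. Write $j_\pm=j(r_\pm)$ and $E_\pm=E(r_\pm)$, and let $\cA_\pm$ be $\cA$ acting on the variable $r_\pm$. Define
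$$
\vartheta_\pm:=\pm\cA_\pm\Phi+nc_\pm+\iota\Omega j_\pm\pm E_\pm .
$$
By \eqref{chain}, \eqref{K} and $\Phi\le0$,
$$
\vartheta_+-\vartheta_-\le-4c_0+2K(j_+-j_-)^2+\iota\Omega(j_+-j_-).
$$
Since $j$ decreases, $\iota(j_+-j_-)\le C\e^2$. The choice of $\Omega$ then gives $\vartheta_+-\vartheta_-\le-2c_0$. Let $\vartheta:=(\vartheta_++\vartheta_-)/2$ and
\begin{align*}
\theta_+(s,r)&:=A_+\big(c_-+\vartheta(s-s_*)+\Phi(r,r_-)\big),\\
\theta_-(s,r)&:=A_-\big(c_++\vartheta(s-s_*)-\Phi(r_+,r)\big).
\end{align*}
The functions $\varphi_\pm=W^\pm[\theta_\pm]$ satisfy \eqref{slide}, and their slopes vanish only at $r=0$. At $(s_*,r_\pm)$, the right-hand side of \eqref{W} equals
$$
\pm A_\pm'(\vartheta-\vartheta_\pm)\pm n(c_\pm A_\pm'-A_\pm)-(1-A_\pm')(E_\pm\pm\iota\Omega j_\pm)-4K^2(j_+-j_-)^2\Gamma|A_\pm''| ,
$$
where $A_\pm$ and its derivatives are evaluated at $c_\pm$. By \eqref{A} and our choice of constants, this is at least
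$$
c_0A_\pm'+\Big(\frac{K_0}{2}-C_1\Big)(1-A_\pm')-\frac{c_0}{2}\ge\frac{c_0}{2}.
$$
Hence $\varphi_+$ is an upper barrier and $\varphi_-$ a lower barrier near these points.
\end{proof}

\begin{corollary}\label{cor.size}
Let $(L,\e)$ be good at time $s$. If it is outer and admissible as in Lemma~\ref{lem.T}~(i), then $\|v(s)\|_\infty\ge1-C\e(s)$. If it is inner and admissible as in Lemma~\ref{lem.T}~(ii), then $\|v(s)\|_\infty\le1+C\e(s)$.
\end{corollary}

\begin{proof}
In the outer case, let $y$ be given by Lemma~\ref{lem.T}~(i). If $|y|\le d/L$, we are done. Otherwise take $r_+=|y|$, $c_+=-K_0$ and $r_-=0$. This element is not attained, so $v(s,0)>z_-\ge1-C\e$. Here we use that $|c_-|<K_1+1$ if $K_1$ is large.

In the inner case, let $y$ be given by Lemma~\ref{lem.T}~(ii), and take $r_-=|y|$, $c_-=K_0$ and any $r_+\le d/L$. Then $v(s)\le1+C\e$ in $\overline{B_{d/L}}$, where the maximum is attained.
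\end{proof}

\begin{lemma}\label{lem.start}
An inner pair is good at time $s$ if $\|v(s)\|_\infty\le\e^{\gamma+1}$. An outer pair is good at time $s$ if $v(s,y)\le\e\pi_+(|y|)$ for $|y|\ge\e^2$.
\end{lemma}

\begin{proof}
Suppose that an element is attained. In the inner case $r_+\le r_-+1\le C/\e$, so $z_+\ge c\e^\gamma>\|v(s)\|_\infty$, which is impossible. In the outer case $z_+>\e\pi_+(r_+)$, so $r_-+d/L\le r_+<\e^2$. Then \eqref{diag} contradicts Lemma~\ref{lem.basic}~(i).
\end{proof}

\section{Reaching the regime of weak absorption}\label{sec.start}

We now show that the conditions of Lemma~\ref{lem.start} are met at some time.

\subsection{The solution spreads}

The following argument adapts the Rayleigh quotient method of Berryman and Holland \cite{BH80}. It is here that $p>p_s$ is used most directly.

\begin{proposition}\label{prop.spread}
We have $\liminf_{t\to T}\|u(t)\|_\infty^{2-p}/\tau=0$.
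\end{proposition}

\begin{proof}
Suppose not, and let $w(s):=\tau^{-1/(2-p)}u(t)$. Then $\|w\|_\infty\ge c$ for large $s$, and
$$
\partial_sw=\Delta_pw+\frac{w}{2-p}-h,\qquad h:=\tau^{(1-p)/(2-p)}|\nabla u|^q .
$$
Set
$$
Y:=\|w\|_2^2,\qquad \rho:=\|\nabla w\|_p^p/Y,\qquad \zeta:=\|h\|_2/\sqrt Y .
$$
Since $k:=N(p-2)+2p>0$, solutions to $\partial_tU=\Delta_pU$ satisfy $\|U(t)\|_\infty\le Ct^{-N/k}\|U(0)\|_2^{2p/k}$, see \cite[Chapter~11]{V06}. By comparison, $\|w(s+1)\|_\infty\le CY(s)^{p/k}$, so $Y\ge c$. The energy inequality $Y'/2\le(1/(2-p)-\rho)Y$ then gives $\int^s\rho\le Cs$ for large $s$.

\emph{Step 1: the absorption is integrable.} Let $\bar q:=\min\{q,p/2\}$ and $\delta_1:=(\bar q-p+1)/(2-p)>0$. Since $\nabla u$ is bounded, $h\le C\tau^{\delta_1}|\nabla w|^{\bar q}$. Hence
$$
\int_{B_{4d}}h^2\le C\tau^{2\delta_1}(1+\rho Y).
$$
For $R\ge4d$, let $\mathcal C_R=\{R<|x|<2R\}$, and let $U$ be the supremum of $u$ on $[t,T]\times\{R/2\le|x|\le4R\}$. By Lemma~\ref{lem.basic}~(iv),
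$$
U^{2-p}R^p\le C\tau,\qquad U^{\bar q-p+1}R^{p-\bar q}\le C\min\{1,\tau^{\delta_1}R\}.
$$
Caccioppoli's inequality gives
$$
\int_t^T\!\!\int_{\mathcal C_R}|\nabla u|^p\le C\big(R^NU^2+\tau R^{N-p}U^p\big)\le C\tau R^N(U/R)^p .
$$
By H\"older's inequality,
$$
\int_s^{s+1}\!\!\int_{\mathcal C_R}h^2\le C\tau^{2(1-p)/(2-p)}R^N(U/R)^{2\bar q}\le CR^{N-2m}\min\{1,\tau^{\delta_1}R\}^2 .
$$
We sum over dyadic $R$, using $2m>N$. Altogether, $\int_s^{s+1}\zeta^2\le Ce^{-\delta s}$ for some $\delta>0$. In particular, $\zeta$ and $\zeta^2$ are integrable at infinity.

\emph{Step 2: the Rayleigh quotient.} As $h$ is square integrable, $w$ is a strong solution in $L^2$ and the chain rule applies to $\|\nabla w\|_p^p$ \cite[Chapter~III]{Br73}. Write $-\Delta_pw=\rho w+e$, so that $e\perp w$, and let $\mathcal R:=\rho Y^{(2-p)/2}$. Then
\begin{gather}
\frac{Y'}{2Y}=\frac1{2-p}-\rho-\frac1Y\int hw,\label{Y}\\
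\frac{\mathcal R'}{\mathcal R}=-\frac{p}{\rho Y}\Big(\|e\|_2^2+\int he\Big)\le\frac{p}{2\rho}\Big(\zeta^2-\frac{\|e\|_2^2}{Y}\Big).\label{R}
\end{gather}
Consequently $\rho'\le\zeta^2+\rho(\rho+\zeta-1)$. If $\rho\le1/4$ at a sufficiently late time, then $\rho\le1/2$ afterwards and $\rho$ is integrable. In that case \eqref{Y} gives $\|u(t)\|_2\ge c$ up to $T$, which is false. So $\rho\ge1/4$ for large $s$.

By \eqref{R}, $\mathcal R$ is bounded. Hence $Y\asymp1$ and $\rho\asymp1$, the function $w$ is bounded, and $\|e\|_2^2$ is integrable. Choose $s_n\to\infty$ with $e(s_n)\to0$ in $L^2$ and $\rho(s_n)\to\rho_\infty>0$. Since $w\le C|x|^{-m}$ for $|x|\ge2d$ and $2m>N$, a subsequence of $w(s_n)$ converges in $L^2$. The graph of $\Delta_p$ in $L^2$ is closed, so the limit is a bounded, non-negative, non-trivial solution to $-\Delta_pw=\rho_\infty w$ in $\real^N$. By Serrin and Zou \cite{SZ02}, the equation $-\Delta_pw=w^{l-1}$ has no such solution when $p<l<Np/(N-p)$. This applies with $l=2$ and gives a contradiction.
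\end{proof}

\subsection{The absorption becomes weak on the outer scale}

\begin{proposition}\label{prop.outer}
Let $q\ge q_c$. There is $C$ such that, for every $g_0\in(0,1/2]$ and $t$ close enough to $T$, there is a length $L_0(t)$, tending to infinity as $t\to T$, for which the quantities \eqref{scale} satisfy
$$
g\le Cg_0,\qquad v(s,y)\le C|y|^{-\gamma}\quad\text{for } |y|\ge1 .
$$
\end{proposition}

\begin{proof}
If $q\ge q_N$, define $L_0$ by $ML_0^\gamma=\zeta$, where $\zeta=1$ for $q>q_N$ and $\zeta=g_0^{1/(q-p+1)}$ for $q=q_N$. Then $L_0\to\infty$ and $g=\zeta^{q-p+1}L_0^\nu$, and Lemma~\ref{lem.basic}~(ii) concludes.

Let now $q_c\le q<q_N$, so that $\nu>0$ and $\kappa_0\le1/\mu<1/\gamma$. The absorption is not small here, and we use instead that it steepens the solution. Like the monotonicity proof in \cite{IL24}, the argument relies on a shift in space. The constants $c$, $C$ below depend only on $N,p,q$.

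\emph{Step 1: a foliation.} We shall choose, in this order, $\kappa_1\in(0,\kappa_0)$ close to $\kappa_0$, $\e$ small, $R$ large and $\ell_1$ large. For $0<\sigma<\sigma_*:=2\sup u(t,x)/f(|x|)$, set
$$
\ell(\sigma):=g_0^{1/(p-q)}\sigma^{-1/\mu}+\ell_1\sigma^{-\kappa_1},\qquad W(\rho,\sigma):=\sigma f(\rho/\ell(\sigma)).
$$
Then $\kappa:=-\sigma\ell'/\ell$ lies in $[\kappa_1,1/\mu]$, and $\sigma\kappa'$ is bounded. The quantity $g:=\sigma^{q-p+1}\ell^{p-q}$ is at least $g_0$ and tends to $g_0$ as $\sigma\to0$. Moreover $W_\sigma=f(1-\kappa\xi)\asymp f$. Here and below, $f,\xi,Q,G,H$ are evaluated at $z=\rho/\ell$.

By the \emph{speed} of a radial function $w$ we mean $\sigma^{1-p}\ell^p(-\Delta_pw+|\nabla w|^q)/W_\sigma$. The speed of $W(r-R,\sigma)$ at $r=R+\rho$ is
$$
V(\rho)=k\mathcal S,\qquad k:=\frac{\alpha_0(1-\kappa_0\xi)}{1-\kappa\xi},\qquad \mathcal S:=1-\frac{N-1}{Q}\,\frac{R}{R+\rho}+gG .
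$$
Put
$$
e(\rho):=\frac{R\rho}{(R+\rho)^2},\qquad \varpi:=\frac eQ+gG ,
$$
and let a dot denote $\rho\partial_\rho$. By \eqref{f2}, $\xi/(zQ)\le CG$ and $\xi Q\le C\min\{1,G\}$. So \eqref{f1} and \eqref{G} give
$$
\dot{\mathcal S}\ge(N-1)\frac eQ+\Big(\nu g-C\frac R\ell\Big)G,\qquad \dot k\ge-C(\kappa_0-\kappa_1)\min\{1,G\}.
$$
We require $\kappa_0-\kappa_1$ and $R/\ell$ to be at most a small multiple of $g_0$. Then $\mathcal S$ increases from $\mathcal S(0)=1/N$. Since also $\mathcal S\le1+gG$, we obtain $\dot V\ge c\varpi$. As $|\dot\varpi|\le C\varpi$, it follows that
\begin{equation}\label{drift}
V(\rho_+)-V(\rho_-)\ge c\,\delta\,\varpi(\rho_+),\qquad \delta:=1-\frac{\rho_-}{\rho_+},\quad 0\le\rho_-<\rho_+ .
\end{equation}

\emph{Step 2: the two-point inequality.} Let $\zeta\ge0$ be smooth on $[0,1]$, with $\zeta=0$ on $[0,1/2]$ and $\zeta(x)=(1-x)^2$ near $x=1$. Put $\psi(\rho_+,\rho_-):=\e\,e(\rho_+)\zeta(\rho_-/\rho_+)$, with $\psi(0,0)=0$. For $\eta>0$, let $\Sigma$ consist of the quintuples such that
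\begin{gather*}
\rho_+:=r_+-R-d\ \ge\ \rho_-:=(r_--R)_+,\\
z_+=W(\rho_+\exp\psi,\sigma)+\eta,\qquad z_-=W(\rho_-,\sigma)
\end{gather*}
for some $\sigma\in(0,\sigma_*)$. We claim that none of them is attained.

This is clear at $t=0$. For an attained element, Lemma~\ref{lem.basic}~(i) gives $z_-\ge z_+$, whence $\rho_+>\rho_-$ and $\sigma\ge\eta$. Also $r_+$ is bounded, and $\sigma\le\sigma_*/2$ because $z_+\ge\sigma f(r_+)$ for $\ell_1$ large. So it suffices to check the hypothesis of Lemma~\ref{lem.two} at an element attained at some time $t_0$.

With $\partial_\pm=\rho_\pm\partial_{\rho_\pm}$ and $e=e(\rho_+)$, we have
\begin{equation}\label{psi}
\psi+|\partial_\pm\psi|\le C\e e\delta,\qquad \e e(2-C\delta)\le\partial_\pm^2\psi\le C\e e .
\end{equation}
For a number $\vartheta$ to be chosen, let $\sigma(t)=\sigma-\vartheta(t-t_0)$ and
\begin{align*}
\varphi_+(t,r)&:=W\big(\rho\exp\psi(\rho,\rho_-),\sigma(t)\big)+\eta, &&\rho=r-R-d,\\
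\varphi_-(t,r)&:=W\big(\rho,\hat\sigma(t,\rho)\big), &&\rho=(r-R)_+ ,
\end{align*}
where $\hat\sigma$ is defined by $W(\rho_+\exp\psi(\rho_+,\rho),\hat\sigma)+\eta=\varphi_+(t,r_+)$. These functions satisfy \eqref{slide}. Let $V_\pm$ be their speeds at $(t_0,r_\pm)$, with $V_-:=V(0)$ if $\rho_-=0$.

To estimate $V_\pm$, we use that, for decreasing $w$,
$$
-\Delta_pw=\frac{|w_\rho|^{p-2}}{\rho^2}\Big[-(p-1)(\ddot w-\dot w)-(N-1)\frac\rho r\,\dot w\Big].
$$
For $w=W$, each term on the right contributes $O(1/Q)$ to the speed, and the absorption contributes $O(gG)$. By \eqref{f1}, the same bounds hold for the derivatives of these terms with respect to $\log\rho$.

For $\varphi_+$, we have $\dot\varphi_+=(1+\partial_+\psi)\dot W$ and $\ddot\varphi_+=(1+\partial_+\psi)^2\ddot W+\dot W\partial_+^2\psi$, with $\dot W<0$. The shift by $d$ changes $\rho/r$ by at most $de/R$. Hence, by \eqref{psi},
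$$
V_+\ge V(\rho_+)+\Big(c\e-C\frac dR\Big)\frac eQ-C\e\delta\varpi(\rho_+).
$$
For $\varphi_-$, if $\rho_-<\rho_+/2$, then $\hat\sigma=\sigma(t)$ locally and $V_-=V(\rho_-)$. Otherwise $\xi$, $Q$ and $\varpi$ have comparable values at $\rho_-$ and $\rho_+$. Now $\log\hat\sigma$ is a function of $\psi$, with first derivative $\xi/(1-\kappa\xi)$ and second derivative $O(\xi)$. Using \eqref{psi} and $|\dot W|=\xi W$, we obtain
$$
\dot\varphi_-=\dot W\big(1+O(\e e\delta)\big),\qquad \ddot\varphi_-\ge\ddot W-C\e e\delta|\dot W| .
$$
In both cases $V_-\le V(\rho_-)+C\e\delta\varpi(\rho_+)$.

Together with \eqref{drift}, this gives $V_+>V_-$ for $\e$ small and $R\ge Cd/\e$. Choose $\vartheta$ with $V_-<\sigma^{1-p}\ell^p\vartheta<V_+$. Then $\varphi_+$ is an upper barrier with non-zero slope, and $\varphi_-$ is a lower barrier. If $\rho_-=0$, we take for $D_-$ a ball slightly larger than $B_R$, noting that $\cP[\varphi_-]=-\vartheta<0$ in $B_R$. The claim follows.

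\emph{Step 3: conclusion.} Define $\sigma$ by $\sigma^{2-p}\ell(\sigma)^p=C_2\tau$. As $t\to T$, we have $\sigma\to0$ and $\ell\to\infty$, so eventually $g\le2g_0\le1$ and $\ell\ge R+d$. If $C_2=C_2(N,p,q)$ is large, Lemma~\ref{lem.basic}~(iii) provides $x_-\in B_\ell$ with $u(t,x_-)<\sigma f(1)\le W(\rho_-,\sigma)$. By Step~2, letting $\eta\to0$,
$$
u(t,x)\le W(|x|-R-d,\sigma)\le C\sigma(\ell/|x|)^\gamma\qquad\text{for } |x|\ge4\ell .
$$
We may thus take $L_0=4\ell$.
\end{proof}

\begin{corollary}\label{cor.start}
Let $\e_1>0$ be small and $g_1>0$.

(i) There are arbitrarily large times $s_0$ and lengths $L\ge d/\e_1^2$ for which $g\le g_1$ and $\|v(s_0)\|_\infty\le\e_1^{\gamma+1}$.

(ii) If $q\ge q_c$, there are arbitrarily large times $s_0$ and lengths $L\ge d/\e_1^2$ for which $g\le g_1$ and $v(s_0,y)\le\e_1\pi_+(|y|)$ for $|y|\ge\e_1^2$.
\end{corollary}

\begin{proof}
For (i), take $L=d/\e_1^2$ and use Proposition~\ref{prop.spread} and \eqref{g1}. For (ii), take $L=kL_0$. Then $v\le Ck^{m-\gamma}|y|^{-\gamma}$ for $|y|\ge1/k$, and $g\le Ck^{(p-2q)/(2-p)}g_0$. Choose first $k$ large and then $g_0$ small.
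\end{proof}

\section{Extinction rates and profile. Proofs of the theorems}\label{sec.proof}

\subsection{The case $q<q_c$}

\begin{proof}[Proof of Theorem~\ref{th.rate}~(a)]
By Lemma~\ref{lem.basic}~(ii) and $\mu>m$,
$$
u(t,x)\le\min\{\|u(t)\|_\infty,C|x|^{-\mu}\}\le\big(C\|u(t)\|_\infty^{1/\alpha}|x|^{-p}\big)^{1/(2-p)} .
$$
Since $m<\gamma$, the function $(c(T'-t)|x|^{-p})^{1/(2-p)}$ solves $\partial_tU=\Delta_pU$ for a suitable $c>0$, and is thus a supersolution to \eqref{eq1}. Hence $\tau\le C\|u(t)\|_\infty^{1/\alpha}$, which is the lower bound.

For the upper bound, we use inner pairs with $\chi\equiv0$ and $\e$ constant. By \eqref{g2}, if $\e$ is small, $g$ grows at a constant exponential rate along them. So there is $g_1>0$ such that a pair with $g\le g_1$ and $L\ge d/\e^2$ at some time remains admissible for as long as Lemma~\ref{lem.T}~(ii) requires. Start such a pair at a late time given by Corollary~\ref{cor.start}~(i). By Lemma~\ref{lem.start}, Proposition~\ref{prop.good} and Corollary~\ref{cor.size}, $\|v\|_\infty\le2$ until $g$ reaches $g_1$.

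At that moment $L=c\tau^{-\beta}$ is large. Divide it by the fixed factor $k$ defined by $k^m=2\e^{-\gamma-1}$. In the new scale $\|v\|_\infty\le\e^{\gamma+1}$, and $g$ has a fixed value $g_2<g_1$. The new pair is good by Lemma~\ref{lem.start}, and the argument can be repeated indefinitely, each run having the same length in $s$. Thus $g\ge g_2$ and $\|u(t)\|_\infty\le2M$ from then on. By \eqref{g1}, $\|u(t)\|_\infty\le C\tau^\alpha$.
\end{proof}

\subsection{Limit solutions}

Consider a scale for which $b\to\beta_0$, $g\to0$ and $v$ is bounded. The absorption term in $\cQ$ is at most $o(1)|\nabla v|^{\min\{q,p/2\}}$, since $\nabla u$ is bounded. By the H\"older estimates of \cite[Chapter~IV]{DiB}, every sequence $s_n\to\infty$ has a subsequence along which $v(s_n+\cdot)$ converges locally uniformly in $\real\times\real^N$. The limit $\tilde v$ is a viscosity solution to
\begin{equation}\label{lim}
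\partial_s\tilde v=\Delta_p\tilde v+\alpha_0\tilde v+\beta_0y\cdot\nabla\tilde v ,
\end{equation}
hence a weak solution \cite{JLM01}, and $\nabla\tilde v$ is continuous. By Lemma~\ref{lem.basic}~(i), $\tilde v$ is radial and non-increasing, and $\|v(s_n+s)\|_\infty\to\tilde v(s,0)$. The same lemma shows that $v\to f$ uniformly if all the limits equal $f$.

If the scale belongs to a good outer pair with $\e\to0$, then $W^\pm\to f$, so every limit has the property
\begin{equation}\label{S}
\tilde v(s,r_-)<f(r_-)\ \text{ and }\ r_+>r_-\quad\Longrightarrow\quad \tilde v(s,r_+)\le f(r_+).
\end{equation}
Multiplying a scale by a factor tending to $k$ replaces $\tilde v(s,r)$ by $k^m\tilde v(s,kr)$. If these functions satisfy \eqref{S} for a sequence of values $k\to1$, then so does $\tilde v$.

\begin{lemma}\label{lem.limit}
Let $\tilde v\not\equiv f$ be a limit satisfying \eqref{S}. There is a time at which $\tilde v-f$ either has no zero in $[0,\infty)$, or has exactly one zero $r_0$, with $r_0>0$ and negative derivative at $r_0$.
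\end{lemma}

\begin{proof}
Let $I$ be an open interval of times at which $\tilde v(s)\not\equiv f$. Near a multiple zero $r>0$ of $\tilde v(s)-f$ we have $\partial_r\tilde v\ne0$. So $\tilde v$ is smooth there, and analytic in $r$ \cite{F58}. Hence, for $s\in I$, the zeros in $(0,\infty)$ are isolated.

Near a multiple zero, $\tilde v-f$ solves a linear parabolic equation with smooth coefficients. By Angenent's theorem \cite{A88}, on an interval at whose endpoints the solution does not vanish, the number of zeros is finite, non-increasing, and drops whenever a multiple zero occurs. So a multiple zero is preceded by times with at least two simple zeros, contrary to \eqref{S}. Thus, for $s\in I$, there is at most one zero in $(0,\infty)$, and the derivative is negative there.

It follows that there are $s_1\in I$, a small $h>0$, $r_1>0$ and a sign such that $\pm(\tilde v-f)>0$ in $[s_1-h,s_1]\times(0,r_1]$. It remains to exclude a zero at $(s_1,0)$. Let
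$$
\psi:=s-s_1+h-C\big(r_2^{p/(p-1)}-r^{p/(p-1)}\big).
$$
For $C$ large and then $r_2\le r_1$ small, $\partial_s\psi-\cL\psi\le-1$ in $[s_1-h,s_1]\times[0,r_2]$ and $\psi(s_1,0)>0$. For small $\e>0$, $f+\e\psi$ is therefore a subsolution and $f-\e\psi$ a supersolution to \eqref{lim} in this cylinder. Since $\psi\le0$ initially, comparison gives $\pm(\tilde v-f)\ge\e\psi$ for $\e$ small.
\end{proof}

\subsection{The case $q=q_c$}

\begin{proof}[Proof of Theorem~\ref{th.rate}~(b), and of Theorem~\ref{th.prof} for $q=q_c$]
Let $\eta>0$ be small, and choose $\chi$ satisfying \eqref{eta} and $|c_\chi-c_*|\le\eta$. Recall that $\Omega$ does not depend on $\eta$. Let $\delta=\min\{\beta_0,1\}/4$ and let $\e_1$ be small. For $\iota=\pm1$, take $s_0$ and $L(s_0)$ from Corollary~\ref{cor.start} with $g_1=\e_1$. Define $L$ on $[s_0,\infty)$ by the equation in \eqref{adm}, with
$$
\e=\eta g+\e_1e^{-\delta(s-s_0)} .
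$$
With $k=(p-2q)/(2-p)$, equation \eqref{g2} becomes
$$
\Big(\frac1g\Big)'=k(c_\chi-\iota\Omega\eta)-\iota k\Omega\e_1e^{-\delta(s-s_0)}\,\frac1g .
$$
Therefore $g\le2\e_1$ on $[s_0,\infty)$, and
$$
\frac{1}{sg(s)}\longrightarrow k(c_\chi-\iota\Omega\eta)\qquad\text{as } s\to\infty .
$$
Also $b\ge\beta_0/2\ge2\delta$, so that \eqref{adm} holds on $[s_0,\infty)$. Both pairs are good by Lemma~\ref{lem.start} and Proposition~\ref{prop.good}, and $\e\to0$. By Corollary~\ref{cor.size} and \eqref{g1}, the limit points of $\tau^{-\alpha_0}s^{-p/(p-2q)}\|u(t)\|_\infty$ lie between the two numbers $\big(k(c_\chi\mp\Omega\eta)\big)^{p/(p-2q)}$. Letting $\eta\to0$ proves (b).

Now use the scale defined by $g=1/(kc_*s)$. In it $\|v\|_\infty\to1$, so every limit satisfies $\tilde v(s,0)=1$ for all $s$. The ratio of the outer scales above to this one tends to a number which is arbitrarily close to $1$ for $\eta$ small. So \eqref{S} holds, and Lemma~\ref{lem.limit} gives $\tilde v\equiv f$. Hence $v\to f$ uniformly. This scale is equivalent to the one in Theorem~\ref{th.prof}.
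\end{proof}

\subsection{The case $q>q_c$}

\begin{proof}[Proof of Theorem~\ref{th.rate}~(c), and of Theorem~\ref{th.prof} for $q>q_c$]
We take $\chi\equiv0$ and $\e=\e_1e^{-\delta(s-s_0)}$, where
$$
\delta:=\tfrac14\min\{1,\beta_0,(q-q_c)(\alpha_0+\beta_0)\}
$$
and $\e_1$ is small. By \eqref{g2}, a pair of this form with $g\le\e_1/\eta$ and $L\ge d/\e_1^2$ at time $s_0$ is admissible on $[s_0,\infty)$. Moreover,
\begin{equation}\label{ell}
\ell:=\lim_{s\to\infty}e^{-\beta_0s}L(s)=e^{-\beta_0s_0}L(s_0)\exp(\iota\Omega\e_1/\delta),\qquad M\sim\ell^{-m}\tau^{\alpha_0}.
\end{equation}
Good pairs of both kinds exist by Corollary~\ref{cor.start}. Hence $\|u(t)\|_\infty\asymp\tau^{\alpha_0}$ by Corollary~\ref{cor.size}. The same corollary shows that the infimum $\ell_*$ of $\ell$ over all good outer pairs of this form is positive.

From now on $v$ refers to the scale $L_*=\ell_*e^{\beta_0s}$. All its limits satisfy \eqref{S}. It suffices to show that they equal $f$. Suppose not. After a shift in time, $v(s_n)\to w$ locally uniformly, where $w-f$ is as in Lemma~\ref{lem.limit}.

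We first note that, if $w(r_1)<f(r_1)$ for some $r_1>0$, then
\begin{equation}\label{tail}
\sup_y|v(s_n,y)-w(|y|)|/\pi_+(|y|)\longrightarrow0 .
\end{equation}
Indeed, take a good outer pair with $\ell$ so close to $\ell_*$ that the strict inequality persists in its scale. Goodness gives $v(s_n)\le Cf+o(1)\pi_+$ for $|y|\ge2r_1$. Since $f=o(\pi_+)$ at infinity, \eqref{tail} follows from the local convergence.

We now start a new outer pair at time $s_n$, with $\e_1$ small and fixed, and then let $n$ be large.

\medskip

\noindent\textbf{Case 1: $w>f$ on $[0,\infty)$.} Take $L(s_n)=L_*(s_n)$. Outside a compact set independent of $\e_1$, we have $W^-[K_0]<f$. So $W^-[K_0]<w$ everywhere if $\e_1$ is small. As $\{W^-[K_0]\ge0\}$ is compact, $v(s_n)>W^-[K_0]$ for large $n$. This contradicts Lemma~\ref{lem.T}~(ii).

\medskip

\noindent\textbf{Case 2: $w<f$ on $[0,\infty)$.} In the same way, $W^+[-K_0]\ge w+\e_1\pi_+/2$ if $\e_1$ is small. Then \eqref{tail} contradicts Lemma~\ref{lem.T}~(i).

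\medskip

\noindent\textbf{Case 3: $w-f$ has a single zero $r_0$.} Take $L(s_n)=kL_*(s_n)$, with $k=\exp(-2\Omega\e_1/\delta)$. In this scale the limit is $w_k(r)=k^mw(kr)$. Let $\Theta:=(w_k-f)/H$. There are an interval $I=[r_0-h,r_0+h]$ and $c>0$, independent of $\e_1$, such that for small $\e_1$
$$
\Theta\ge c\ \text{ on }[0,r_0-h],\qquad \Theta'\le-c\ \text{ on } I,
$$
and
$$
w_k\le W^+[\inf A_+]-\e_1\pi_+/2\quad\text{on }[r_0+h,\infty).
$$
For the last inequality we use $w<f$ on compact sets, and $w_k\le(1+C\e_1)f$ together with $f=o(\pi_+)$ at infinity.

Suppose that an element of $\Sigma$ is attained at time $s_n$, with $n$ large. By these inequalities and \eqref{tail}, $r_-\le r_+$ both lie in $I$. By \eqref{A},
$$
-c(r_+-r_-)\ge\Theta(r_+)-\Theta(r_-)\ge\e_1\big(c'-C(r_+-r_-)^2\big)-o(1),
$$
where $c'=\min_I\pi_+/H>0$. This is impossible for $\e_1$ small and $n$ large. So the new pair is good at time $s_n$, and afterwards by Proposition~\ref{prop.good}. By \eqref{ell}, its limit is $\ell=\ell_*\exp(-\Omega\e_1/\delta)<\ell_*$, contrary to the definition of $\ell_*$.

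\medskip

Hence $v\to f$ uniformly and $\tau^{-\alpha_0}\|u(t)\|_\infty\to\ell_*^{-m}$. Both statements follow.
\end{proof}

\section{Discussion}

Two questions are not settled here. For $q<q_c$, Theorem~\ref{th.rate} gives the rate only. We expect convergence to a self-similar solution with tail $|x|^{-\mu}$, like those of \cite{IL24}. The method of Section~\ref{sec.cross} would then require a family of profiles for all values of $g$, instead of a perturbation of $f$.

For $p\le p_s$, formula \eqref{qc} still suggests a threshold, which is now at most $p-1$. The length scale of the solution is then no longer expected to grow, so that Lemma~\ref{lem.basic}~(i) does not force radial symmetry in the limit. Non-radial solutions in that range seem to need a different idea.

\end{document}
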